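# A sharp lower bound for graph energy in terms of rank and size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a graph with $m$ edges and adjacency rank $r$. We prove that its energy satisfies $\mathcal E(G)\ge r-1+\sqrt{2m-r+1}$ whenever $G$ is connected of order at least $1000$. More generally, this holds with finitely many exceptions, up to adding isolated vertices and isolated edges. We determine the extremal and the second extremal graphs. We also prove that $\mathcal E(G)>r-\frac52+\sqrt{2m-r+1}$ for every graph.

## 1. Introduction

Let $G$ be a simple graph with $n$ vertices, $m$ edges and average degree $\bar d$. Let $A$ be its adjacency matrix, with rank $r$ and spectral radius $\rho$. The energy $\mathcal E(G)$ is the sum of the absolute values of the eigenvalues of $A$, that is, the trace norm $\|A\|_*$. Put
$$L=\sqrt{2m-r+1}.$$
Then $L\ge\rho\ge\bar d$, where the first inequality follows from Hong's bound [4] or from Lemma 2 below.

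### Previous results

Mojallal [6] proved that every graph with $n\ge5$ satisfies
$$\mathcal E(G)\ge r-1+\bar d. \tag{1}$$
This settled a conjecture of Akbari, Dabirian and Ghasemi [1] on nonsingular graphs.

For nonsingular graphs, the determinant method of Das, Mojallal and Gutman [3] gives $\mathcal E(G)\ge n-1+\rho-\log\rho$. Its variance refinement leads to $n-1+L-\log L$; compare the proof of [1, Theorem 3.3]. Both bounds have an unbounded logarithmic loss. Oboudi (2024; see [6, §1]) proved $\mathcal E(G)\ge n-1+L$ under the hypothesis that $A$ has no eigenvalue in $(-1,1)$.

In another direction, Kumar and Pragada [5] proved $\mathcal E(G)\ge2(n-\alpha)$, and Coutinho and Higino [2] proved a theta-function version. These do not imply our results. For a clique with a pendant vertex attached to each vertex they give at most $n$, while $r-1+L\sim 3n/2$.

### New results

Define the *surplus*
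$$S(G)=\mathcal E(G)-\bigl(r-1+\sqrt{2m-r+1}\bigr).$$
The *core* of $G$ is obtained by deleting all components $K_1$ and $K_2$. This deletion changes neither $L$ nor $S$. Let $K_t^+$ denote $K_t$ with one pendant vertex attached.

**Theorem A.** *If the core of $G$ has $N\ge1000$ vertices, then*
$$\mathcal E(G)\ge r-1+\sqrt{2m-r+1}. \tag{2}$$
*More precisely:*

1. *if the core is $K_N$, then $S(G)=0$;*
2. *if the core is $K_{N-1}^+$, then $\sqrt5-2-\frac3{N-2}<S(G)<\sqrt5-2=0.236\ldots$;*
3. *in every other case, $S(G)>0.24$.*

**Theorem B.** *Every graph satisfies $\mathcal E(G)>r-\frac52+\sqrt{2m-r+1}$.*

In its range, Theorem A replaces $\bar d$ in (1) by $L\ge\sqrt{n(\bar d-1)+1}$, and in particular gives $\mathcal E(G)\ge r-1+\rho$. It removes the logarithmic loss, Oboudi's spectral hypothesis, and the assumption of nonsingularity. Equality in (2) holds for every disjoint union of a clique, a matching and isolated vertices. By contrast, (1) is attained only by complete graphs and perfect matchings [6].

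Theorem B improves (1) whenever $L\ge\bar d+\frac32$. This includes all graphs with $n\ge12$ and $2\le\bar d\le n-5$.

Some size condition is necessary for (2). Attaching a pendant vertex to every vertex of $K_{1,11}$ gives a nonsingular tree of order $24$ with energy $20+2\sqrt{15}<23+\sqrt{23}$. We do not claim that the constants $1000$ and $5/2$ are optimal. Our theorems do not supersede (1) when both $N<1000$ and $L<\bar d+\frac32$.

### Method

As in [1, 3, 6], we use the fact that the product of the nonzero eigenvalues of an integer matrix is an integer. Applied to $A$, this loses $\log\rho$, but it shows that a graph of small surplus has a Perron vector close to the indicator of a set $C$. The main new step is to apply integrality a second time, to $A-\mathbf 1_C\mathbf 1_C^T$, from which the large eigenvalue has been removed. The proofs use only standard linear algebra. Logarithms are natural.

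## 2. Preliminaries

If the core is empty, then $S=0$. **From now on we assume that $G$ is nonempty and equal to its core.** Thus every component has at least three vertices.

For $u>-1$ put
$$f(u)=u-\log(1+u)=c(u)u^2,\qquad c(u)=\int_0^1\frac{\theta\,d\theta}{1+\theta u}.$$
The function $c$ is positive and decreasing, and $f$ is increasing on $[0,\infty)$. Monotonicity of $c$ gives the following lemma, whose second statement is [6, Lemma 4.1].

**Lemma 1.** *If $-1<u_i\le s$ for all $i$, then $\sum f(u_i)\ge c(s)\sum u_i^2$. In particular, $\sum f(u_i)\ge f\bigl(\sqrt{\sum u_i^2}\bigr)$.*

Let $M$ be a symmetric integer matrix of rank $q\ge1$, with nonzero singular values $\sigma_1\ge\dots\ge\sigma_q$. Their product $\Delta(M)$ is the absolute value of the sum of the principal $q\times q$ minors. Hence $\Delta(M)$ is a positive integer, and one of these minors is nonzero. By the definition of $f$,
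$$\|M\|_*-q=\log\Delta(M)+\sum_{i=1}^q f(\sigma_i-1). \tag{3}$$

For $M=A$, put $u_i=\sigma_i-1$ and
$$R=\rho-1,\qquad D=\sum_{i=2}^ru_i,\qquad W=\sum_{i=2}^ru_i^2,\qquad h=L^2-\rho^2,\qquad \ell=L-\rho .$$
Since $\sum\sigma_i^2=2m$, we have
$$\mathcal E(G)=r-1+\rho+D,\qquad S=D-\ell,\qquad h=W+2D=\ell^2+2\rho\ell .$$
Consequently
$$W=\ell^2+2R\ell-2S,\qquad \ell\le\frac{W+2S}{2R},\qquad h\le\frac\rho R\,(W+2S). \tag{4}$$

Fix a nonnegative vector $x$ with $Ax=\rho x$, normalized by
$$\sum_v x_v=\rho+1.$$
Some principal $r\times r$ minor of $A$ is nonzero. A nonzero term in its expansion gives a set $U$ of $r$ vertices and a permutation $\pi$ of $U$ with $v\sim\pi(v)$ for all $v\in U$. Put $\xi_v=x_{\pi(v)}$ for $v\in U$, and $\xi_v=1$ otherwise. Then
$$\sum_v\xi_v\le\rho+1+n-r. \tag{5}$$
We write $d_v$ for the degree of $v$ and $N[v]$ for its closed neighbourhood.

**Lemma 2.**

* (a) *$(\rho+1)(1-x_v)=\sum_{w\notin N[v]}x_w$. Hence $x_v\le1$ and $\rho x_v\le d_v-1+\xi_v\le d_v$.*
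* (b) *$h=(n-r)+\sum_v(d_v-1)(1-x_v)$, and all terms are nonnegative. In particular, $\ell\ge0$.*
* (c) *$n\le2(h+\rho+1)$.*
* (d) *$\|x\|^2\ge\rho-(h+1)/\rho$.*

*Proof.* Part (a) follows from $\rho x_v=\sum_{w\sim v}x_w$. Part (b) follows from $\sum(d_v-1)=2m-n$ and $\sum(d_v-1)x_v=\rho^2-1$.

For (c), let $n_2$ be the number of vertices of degree at least two. These vertices cover all edges, so $r\le2n_2$. By (b), $h\ge n-r+n_2-(\rho+1)$. Thus $n\le2(n-r+n_2)\le2(h+\rho+1)$.

For (d), parts (a), (b) and inequality (5) give
$$\rho\bigl(\rho+1-\|x\|^2\bigr)=\sum_v\rho x_v(1-x_v)\le\sum_v(d_v-1)(1-x_v)+\sum_v\xi_v\le h+\rho+1.\qquad\square$$

Define
$$F(s)=f(s)-\frac{s^2}{2R}-\log\rho .$$
Since $F'(s)=s\bigl(\frac1{1+s}-\frac1R\bigr)$, the minimum of $F$ on any closed subinterval of $[0,R]$ is attained at an endpoint. Also, $F(R)=R/2-2\log\rho$ increases with $\rho$ for $\rho\ge4$.

**Lemma 3.**

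* (a) *$D\ge f(\sqrt W)-\log\rho$.*
* (b) *If $\rho\ge4$ and $s=\min\{\sqrt W,R\}$, then $\frac\rho RS\ge F(s)$.*
* (c) *Put $X=\mathcal E(G)-r$ and $Q=\sum_{i=1}^ru_i^2$. Then $X\ge c(R)Q$, $\ L=X+1-S$ and $L^2=Q+2X+1$.*

*Proof.* By (3), $D\ge\sum_{i\ge2}f(u_i)-\log\rho$ and $X\ge\sum_{i\ge1}f(u_i)$. Parts (a) and (c) now follow from Lemma 1 and the definitions.

For $\rho\ge4$ we have $\log\rho\le R/2$, so $c(s)\ge c(R)\ge1/(2R)$. By (4) and Lemma 1,
$$\frac\rho RS\ge D-\frac W{2R}\ge W\Bigl(c(s)-\frac1{2R}\Bigr)-\log\rho\ge F(s).\qquad\square$$

## 3. The structure of graphs with small surplus

**Lemma 4.** *If $n\ge1000$ and $S\le\frac14$, then $\rho>420$ and $h+1\le\frac3{16}\rho$.*

*Proof.* Suppose $\rho\le12$. Since $c(11)>1/15$, Lemma 3(c) gives
$$L^2\le17X+1=17(L-1+S)+1<17L.$$
So $h<289$, and Lemma 2(c) gives $n\le604$, a contradiction.

Hence $\rho>12$. By Lemma 3(b), $F(s)\le3/11<0.28$ for $s=\min\{\sqrt W,R\}$. Put
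$$s_0=\sqrt{0.18\max\{\rho,420\}}\le R.$$
We have $F(R)\ge5.5-2\log12>0.5$. We also have $F(s_0)>0.29$, by the following two cases.

* For $12\le\rho\le420$,
$$F(s_0)=f(\sqrt{75.6})-\frac{37.8}{\rho-1}-\log\rho.$$
As a function of $\rho$, this first increases and then decreases. Its endpoint values are $0.50\ldots$ and $0.292\ldots$.
* For $\rho\ge420$,
$$F(s_0)=s_0-\log(1+s_0)-2\log s_0+\log0.18-0.09\,\rho/R,$$
which increases with $\rho$.

Therefore $s<s_0$, and so $W<s_0^2$. By (4), $h\le(s_0^2+\frac12)\rho/R$.

If $\rho\le420$, then $h+\rho+1\le76.1\rho/R+\rho+1<498$, since the middle expression increases on $[12,420]$. This contradicts Lemma 2(c). Hence $\rho>420$, and
$$h+1\le0.1805\rho+1.51\le\tfrac3{16}\rho.\qquad\square$$

For a vertex set $C$, put $t=|C|$ and $O=V(G)\setminus C$. Let $a$ be the number of nonadjacent pairs in $C$, and let $b$ be the number of edges between $C$ and $O$. Define the *defect* of $C$ to be the nonnegative integer
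$$k=k_1+k_2,\qquad k_1=(n-r)+\sum_{w\in O}(d_w-1),\qquad k_2=2a+b.$$
For $w\in O$, let $b_w$ be its number of neighbours in $C$. For $w\in C$, let $a_w$ be its number of non-neighbours in $C\setminus\{w\}$.

**Lemma 5.** *If $\rho>420$ and $h+1\le\frac3{16}\rho$, then some set $C$ has $t\ge420$ and $k\le t/2$.*

*Proof.* By Lemma 2, $\rho x_v(1-x_v)\le d_v(1-x_v)\le h+1\le3\rho/16$. Thus each $x_v$ is at most $1/4$ or at least $3/4$. Let $C=\{v:x_v\ge3/4\}$. Lemma 2(a,b) gives
$$h\ge\tfrac34k_1+\bigl(\tfrac34\rho-1\bigr)\sum_{v\in C}(1-x_v). \tag{6}$$
By Lemma 2(a), (5) and (6),
$$\rho\sum_{w\in O}x_w\le k_1+\rho+1\le\tfrac43(h+1)+\rho\le\tfrac54\rho .$$
Hence $t\ge\sum_{v\in C}x_v\ge\rho-\frac14$, and so $t\ge420$.

For $w\in O$ we have
$$x_w\ge\frac{3b_w}{4\rho},\qquad t-b_w\ge\sum_{v\in C}x_v-\rho x_w\ge\frac{3\rho-1}4 .$$
Summing the identity in Lemma 2(a) over $C$ therefore gives
$$(\rho+1)\sum_{v\in C}(1-x_v)=\sum_{w\in C}a_wx_w+\sum_{w\in O}(t-b_w)x_w\ge\frac{3(3\rho-1)}{16\rho}\,k_2 .$$
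Substituting in (6),
$$h\ge\frac34k_1+\frac{3(3\rho-1)(3\rho-4)}{64\rho(\rho+1)}\,k_2\ge\frac25k .$$
Thus $k\le15\rho/32\le t/2$. $\square$

## 4. Subtracting the clique

Let $C$ be any vertex set with $t\ge2$, and put
$$M=A-\mathbf 1_C\mathbf 1_C^T,\qquad Y=\|M\|_*-r .$$
Here $r$ is still the rank of $A$. The matrix $M$ has entries in $\{0,\pm1\}$. Counting the nonzero entries of $M$ and of $A$ gives
$$\|M\|_F^2=r+k,\qquad L^2=(t-1)^2+k-4a. \tag{7}$$

**Lemma 6.** *We have $S\ge Y-\varepsilon(k,t)$, where*
$$\varepsilon(k,t)=\sqrt{1+\frac{k(k+4)}t}-1+\frac k{2(t-1)}.$$

*Proof.* Put $e=\mathbf 1_C/\sqrt t$, $\ P=I-ee^T$, $\ B=PAP=PMP$ and $\gamma=1+2a/t$. Then $e^TAe=t-\gamma$ and $e^TMe=-\gamma$. Deleting off-diagonal blocks does not increase the trace norm, so
$$\mathcal E(G)\ge t-\gamma+\|B\|_*.$$
With $y=PMe$, the matrix $M-B=-\gamma ee^T+ye^T+ey^T$ has trace norm $\sqrt{\gamma^2+4\|y\|^2}$. The triangle inequality gives
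$$\mathcal E(G)\ge t-\gamma+r+Y-\sqrt{\gamma^2+4\|y\|^2}. \tag{8}$$

The vector $(M+I)\mathbf 1_C$ has entries $-a_w$ on $C$ and $b_w$ on $O$. Since $y=P(M+I)e$,
$$\|y\|^2=\frac1t\Bigl(\sum_{w\in C}a_w^2+\sum_{w\in O}b_w^2\Bigr)-(\gamma-1)^2.$$
Each nonadjacent pair $v,w$ in $C$ satisfies $a_v+a_w\le a+1$, so $\sum a_w^2\le a(a+1)$. Put $g(z)=z(z+4)$, which is increasing and superadditive on $[0,\infty)$. Since $4j^2\le g(2j-1)$ for $j\ge1$,
$$t\bigl(\gamma^2+4\|y\|^2-1\bigr)\le4a+4a(a+1)+4\sum_{w\in O} b_w^2\le g(2a)+\sum_{b_w\ge1}g(2b_w-1)\le g(k).$$
The last step uses $2b_w-1\le b_w+(d_w-1)$.

Finally, (7) gives $L\le t-1+\frac{k-4a}{2(t-1)}$. Substitute both estimates into (8) and discard the nonnegative term $\frac{2a}{t-1}-\frac{2a}t$. $\square$

The rank of $M$ is at least $r-1$. When the rank drops, the loss in (3) is offset by $\log\Delta(M)$.

**Lemma 7.** *If $\operatorname{rank}M=r-1$, then $\Delta(M)\ge3$.*

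*Proof.* The vector $\mathbf 1_C$ is not in the column space of $M$, since otherwise that space would contain every column of $A$. The kernel of $M$ is spanned by its nonzero vectors of minimal support. So one such vector $z$ satisfies $\mathbf 1_C^Tz\ne0$. Let $Z$ be its support, and choose $v\in Z\cap C$.

Since $M_{vv}=-1$, we have $|Z|\ge2$. Suppose $Z=\{v,w\}$. Rows $v$ and $w$ of $Mz=0$ give $z_v=M_{vw}z_w$ and $M_{ww}=-M_{vw}^2\neq0$. Thus $w\in C$, which forces $M_{vw}=-1$. Then $z_v+z_w=0$, a contradiction. Hence $|Z|\ge3$.

Extend $Z\setminus\{v\}$ to a set $J_0$ indexing a basis of the column space. Then $(J_0\cup\{v\})\setminus\{w\}$ indexes a basis for every $w\in Z$. So there are at least three such index sets.

If $I$ and $J$ both index bases, then the submatrix $M_{I,J}$ is nonsingular, being the intersection of a row basis and a column basis. By the Cauchy–Binet formula,
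$$\Delta(M)^2=\sum_{|I|=|J|=r-1}(\det M_{I,J})^2\ge9.\qquad\square$$

## 5. Proof of Theorem A

We have $n=N\ge1000$. Part 1 is immediate from $\mathcal E(K_n)=2n-2$.

**Part 2.** Let $G=K_t^+$ with $t=n-1$. Its characteristic polynomial is $(\lambda+1)^{t-2}p(\lambda)$, where
$$p(\lambda)=\lambda^3-2\lambda-(t-2)(\lambda^2+\lambda-1).$$
With $\varphi=(1+\sqrt5)/2$, we have $p(-\varphi)<0$, $p(0)>0$ and $p(1)<0$. So $r=t+1$, and $p$ has exactly one negative root, which exceeds $-\varphi$. Hence $\mathcal E(G)<2(t-2+\varphi)$. Since $L>t-1$, we get $S<\sqrt5-2$.

Now take $C$ to be the clique. Then
$$M=(-I_{t-1})\oplus\begin{pmatrix}-1&1\\1&0\end{pmatrix},$$
so $k=1$ and $Y=\sqrt5-2$. Since $\varepsilon(1,t)<3/(t-1)$, Lemma 6 gives the lower bound.

**Part 3.** Suppose $S\le0.24$. By Lemmas 4 and 5, there is a set $C$ with $t\ge420$ and $k\le t/2$. We show that $k\le1$.

Put $j=\operatorname{rank}M-r\ge-1$. Let $T=\sum(\sigma-1)^2$, summed over the nonzero singular values of $M$. By (7), (3) and Lemmas 1 and 7,
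$$T=k+j-2Y,\qquad Y\ge j+\log\Delta(M)+f(\sqrt T)\ge f(\sqrt T). \tag{9}$$

*Case $k\ge4$.* We claim that $Y\ge f(\sqrt k-1)$. If $\sqrt T\ge\sqrt k-1$, this follows from (9). Otherwise $2Y\ge k-1-T>2(\sqrt k-1)$, which is stronger. Lemma 6 now gives
$$S\ge H(k,t):=\sqrt k-\tfrac12\log k-\sqrt{1+\frac{k(k+4)}t}-\frac k{2(t-1)} .$$
The function $H$ increases with $t$, and $t\ge\max\{420,2k\}$.

On $4\le k\le210$, the function $H(k,420)$ is concave, because $\sqrt k-\frac12\log k$ is concave there and $\sqrt{(k+2)^2+416}$ is convex. Its endpoint values are $0.264\ldots$ and $1.17\ldots$.

For $k\ge210$,
$$H(k,2k)\ge\sqrt k-\tfrac12\log k-\sqrt{k/2+3}-0.251.$$
The right side is increasing and exceeds $1$ at $k=210$. In both ranges $S>0.26$, a contradiction.

*Case $k\in\{2,3\}$ and $k+j\ge2$.* If $Y\le0.3$, then (9) gives $T>1$ and hence $Y>f(1)>0.3$. So $Y>0.3$. Since $\varepsilon(k,t)\le\varepsilon(3,420)<0.03$, we get $S>0.27$, a contradiction.

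*Case $k=2$ and $j=-1$.* If $Y\le0.26$, then $T\ge0.48>0.69^2$. By (9) and Lemma 7,
$$Y\ge\log3-1+f(0.69)>0.263.$$
So $Y>0.26$. Since $\varepsilon(2,t)<0.017$, we get $S>0.243$, a contradiction.

Thus $k\le1$. In particular $a=0$, so $C$ is a clique.

If $b=1$, then $k_1=0$, so every vertex of $O$ has degree one. As $G$ has no component $K_2$, it follows that $G=K_{n-1}^+$.

If $b=0$ and $O\neq\emptyset$, then $O$ contains a component with at least three vertices. The sum of $d_w-1$ over this component is at least $2$, unless the component is $P_3$. In that case the sum is $1$ and $n-r\ge1$. Either way $k_1\ge2$, a contradiction. So $b=0$ forces $G=K_n$. $\blacksquare$

## 6. Proof of Theorem B

Suppose that $S\le-3/2$.

**Step 1: $\rho>4$ and $D<0$.** If $\rho\le4$, then $c(R)\ge c(3)>1/6$, and Lemma 3(c) gives $0\le Q\le6X$. The same lemma gives
$$Q=(X-S)^2-2S\ge(X+\tfrac32)^2+3>6X,$$
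a contradiction. So $\rho>4$.

Suppose $D\ge0$. Then $\ell=D-S\ge3/2$, and (4) gives $W\ge3R$. Hence $s=\min\{\sqrt W,R\}$ lies in $[s_1,R]$, where $s_1=\sqrt{3R}$. At the endpoints,
$$F(R)\ge\tfrac32-2\log4>-\tfrac32,\qquad F(s_1)=\log\frac{e^{s_1}}{(1+s_1)(1+s_1^2/3)}-\tfrac32>-\tfrac32 .$$
The last inequality holds because the exponential series gives $e^y-(1+y)(1+y^2/3)>y^2(y-2)^2/24$ for $y>0$. Thus $F(s)>-3/2$, contradicting Lemma 3(b). So $z:=-D>0$.

**Step 2: $z$ is large and $h$ is small.** The function $e^y/\bigl(y^2(1+y)\bigr)$ on $y>0$ has its minimum $0.551\ldots$ at $y=1+\sqrt3$. Lemma 3(a) therefore gives
$$0.55\,W\le e^{f(\sqrt W)}\le\rho e^{-z}.$$
Since $\ell\le h/(2\rho)\le W/(2\rho)$,
$$\tfrac32\le-S=z+\ell\le z+\tfrac{10}{11}e^{-z}.$$
The right side increases for $z\ge0$ and equals $1.488\ldots$ at $z=1.22$. Hence $z>1.22$ and $W<0.54\rho$. As $h=W-2z$, we obtain
$$z>1.22,\qquad h<0.54\rho-2.44<0.54(\rho-4). \tag{10}$$

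By (4), $W\ge3$. So $\log\rho\ge z+f(\sqrt3)>1.9$, and $\rho>6$. Also $h+1<0.54\rho-1.44<\rho^2/16$, so Lemma 2(d) gives
$$\tau:=\rho/\|x\|^2\le16/15.$$

**Step 3: an inequality for each edge.** The matrix $A_0=A-\tau xx^T$ has the spectrum of $A$ with one copy of $\rho$ replaced by $0$. Let $Z$ be its positive part. Then $Z\succeq0$ and $Z\succeq A_0$. Since $\operatorname{tr}A=0$,
$$\mathcal E(G)=2\rho+2\operatorname{tr}Z .$$
Put
$$\psi_v=(1-x_v)\Bigl(1-\frac94\cdot\frac{d_v-1}{\rho-4}\Bigr)\le 1-x_v .$$
We need two further estimates, both from $d_v\ge\rho x_v$.

* If $x_v\ge\frac14$, then $d_v-1\ge(\rho-4)x_v$, so $\psi_v\le(1-x_v)(1-\frac94x_v)$. In particular, $\psi_v\le0$ when $x_v\ge\frac49$.
* If $\frac16\le x_v\le\frac14$, then $d_v\ge\rho/6>1$, so $d_v\ge2$ and $\rho-4\le6d_v-4\le8(d_v-1)$. Hence $\psi_v\le\frac56\cdot\frac{23}{32}<0.6$.

We claim that every edge $vw$ satisfies
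$$2(Z_{vv}+Z_{ww})\ge\psi_v+\psi_w. \tag{11}$$
Let $p=x_v\le q=x_w$. For any unit vector $\zeta$ supported on $\{v,w\}$, we have $Z_{vv}+Z_{ww}\ge\zeta^TZ\zeta\ge\zeta^TA_0\zeta$.

If $p\ge\frac49$, the right side of (11) is nonpositive, and the claim holds.

If $q\le\frac49$, take $\zeta=(1,1)/\sqrt2$. Since $\tau(p+q)<1$,
$$2\zeta^TA_0\zeta=2-\tau(p+q)^2\ge2-p-q\ge\psi_v+\psi_w .$$

If $p<\frac49<q$, then $\psi_w\le0$. Take $\zeta=(2,1)/\sqrt5$. Then
$$2\zeta^TA_0\zeta=\tfrac25\bigl(4-\tau(2p+q)^2\bigr)\ge\Phi(p):=\tfrac85-\tfrac{32}{75}(1+2p)^2 .$$
The function $\Phi$ is concave, with
$$\Phi(0)>1,\qquad\Phi(\tfrac16)>\tfrac56,\qquad\Phi(\tfrac14)=0.64,\qquad\Phi(\tfrac49)>0.$$
So $\Phi(p)$ is at least $1-p$ on $[0,\frac16]$, at least $0.6$ on $[\frac16,\frac14]$, and at least $1-\frac94p$ on $[\frac14,\frac49]$. In each range $\Phi(p)\ge\psi_v$. This proves (11).

**Step 4: summation.** Sum (11) over the edges $v\pi(v)$ for $v\in U$, and divide by two. By Lemma 2(b),
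$$2\operatorname{tr}Z\ge\sum_{v\in U}\psi_v\ge r-(\rho+1)-\frac{9h}{4(\rho-4)} .$$
Since $\mathcal E(G)=r-1+\rho-z$, this and (10) give
$$z\le\frac{9h}{4(\rho-4)}<\frac94\cdot0.54=1.215 .$$
This contradicts $z>1.22$. Hence $S>-3/2$. $\blacksquare$
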